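\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Modl}{\text{--}\mathsf{Mod}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bM}{\mathbf M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cofiltrations by coinduced modules]{Cofiltrations by coinduced
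modules and a dual small object argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to A$ be a ring homomorphism and $(\F,\C)$ a cotorsion pair in
$R\Modl$ with $A\in\F$. Let $\C_A$ be the right $\Ext^1$-orthogonal to the
class of $A$-modules that belong to $\F$ over $R$. Positselski described
$\C_A$ as the class of direct summands of modules cofiltered by modules
coinduced from $\C$. He assumed that the pair is hereditary and complete,
that coinduction preserves $\F$, and that countable products of modules
from $\F$ have bounded $\F$-resolution dimension. We show that the
assumption on coinduction can be dropped when $\F$ is closed under
countable products. Under the weak Vop\v enka principle, we prove the
description with all these assumptions removed. On the other hand, it
fails for $\Z\to\Z[x]$ if $V=L$ and there are no weakly compact cardinals.
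So the unrestricted statement is independent of ZFC, relative to large
cardinals. Our argument also shows that the weak Vop\v enka principle
implies completeness of every cotorsion pair over every ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Cotorsion pairs go back to Salce~\cite{Sal}. The theorem of Eklof and
Trlifaj~\cite{ET} gives two pieces of information about a pair generated
by a set of modules: the pair is complete, and its left class consists of
direct summands of modules filtered by the generators and the ring.
Reversing the arrows is problematic. Eklof and Shelah~\cite{ES} showed that
the pair cogenerated by the group $\Z$ is consistently incomplete.
Descriptions of right classes by cofiltrations have therefore been obtained
case by case; see, e.g., \cite[Example~2.3]{ST}.

Positselski~\cite{Pos} found such a description in the following setting.
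Let $R\rarrow A$ be a ring homomorphism and $(\F,\C)$ a cotorsion pair in
$R\Modl$ with $A\in\F$. The $A$-modules that belong to $\F$ over $R$ form
the left class of a cotorsion pair $(\F_A,\C_A)$. The description reads
\begin{equation}\label{main}
 \C_A=\Cof(\Hom_R(A,\C))^\oplus ,
\end{equation}
where $\Cof$ denotes cofiltered modules and $\oplus$ denotes direct
summands. It is proved in~\cite{Pos} for hereditary complete pairs such
that countable products of modules from $\F$ have bounded $\F$-resolution
dimension, under the further condition
\begin{itemize}
\item[($\dagger\dagger$)] $\Hom_R(A,F)\in\F$ for all $F\in\F$,
\end{itemize}
or a variant of it. We are not aware of any later improvement. The purpose
of this paper is to decide whether \eqref{main} is true without these
hypotheses. The answer has three parts.

First, \emph{if the pair is hereditary and complete and $\F$ is closed
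under countable products, then \eqref{main} holds for every $A\in\F$, with
cofiltrations of length $\omega$} (Theorem~\ref{omega-thm}). This is a
theorem of ZFC, with no condition on coinduction. The length $\omega$ is
optimal.

Second, \emph{under the weak Vop\v enka principle, \eqref{main} holds for
every cotorsion pair and every $A\in\F$} (Theorem~\ref{general-thm}). For
pairs generated by a set, a proper class of measurable cardinals is enough.
For hereditary such pairs of finite resolution dimension, one sufficiently
large measurable cardinal is enough, and it bounds the length of the
cofiltrations (Theorem~\ref{measurable-thm}).

Third, \emph{\eqref{main} cannot be proved in ZFC, even for $R=\Z$,
$A=\Z[x]$, and the class $\F$ of free abelian groups}
(Theorem~\ref{negative-thm}). In this example ZFC proves that countable
cofiltrations are insufficient. If $V=L$ and there are no weakly compact
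cardinals, then cofiltrations of arbitrary length are insufficient.

The second result follows from a dual of the Eklof--Trlifaj theorem, valid
under large cardinal hypotheses (Theorem~\ref{dual-et}). It implies that
\emph{under the weak Vop\v enka principle, all cotorsion pairs over all
rings are complete}. The closest earlier result is due to Cox~\cite{Cox}.
He proved completeness over hereditary rings, and more generally under a
closure condition on elementary submodules, from the full Vop\v enka
principle together with diamond principles. He also asked whether ZFC
provides an incomplete cotorsion pair over some ring
\cite[Section~5]{Cox}. Our result gives a negative answer, granted the
consistency of a Woodin cardinal.

Several ingredients are borrowed. The constructions $Q$ and $W$ and the
telescope arguments in Section~\ref{countable-secn} come from~\cite{Pos};
what we add there is one more step in a factorization. A weak dual of the
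Eklof--Trlifaj construction was obtained in ZFC by Trlifaj~\cite{Tr}. The
device of embedding a limit into a longer one by an elementary embedding,
and then projecting back, is used for products by Wilson~\cite{Wil}. The
use of ladder systems and diamond in Section~\ref{negative-secn} follows
the methods developed by Shelah for the Whitehead problem; see~\cite{EM}.

Section~\ref{prelim-secn} fixes the terminology.
Sections~\ref{countable-secn}, \ref{long-secn}, and~\ref{negative-secn}
contain the three parts of the answer, in the above order.

\section{Preliminaries}\label{prelim-secn}

Rings are associative and unital, and modules are left modules. We work in
ZFC unless a further hypothesis is stated. Classes are definable with
parameters.

\subsection{Cotorsion pairs}
For a class of modules $\X$, we write $\X^{\perp_1}$ and ${}^{\perp_1}\X$
for its right and left $\Ext^1$-orthogonal classes, and $\X^\oplus$ for the
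class of direct summands of its members. A \emph{cotorsion pair} $(\F,\C)$
satisfies $\C=\F^{\perp_1}$ and $\F={}^{\perp_1}\C$. It is \emph{generated}
by $\S$ if $\C=\S^{\perp_1}$, and \emph{cogenerated} by $\T$ if
$\F={}^{\perp_1}\T$. It is \emph{complete} if every module $M$ has a
special precover sequence and a special preenvelope sequence
\[
 0\rarrow C'\rarrow F\rarrow M\rarrow0,\qquad
 0\rarrow M\rarrow C\rarrow F'\rarrow0,
\]
with $F,F'\in\F$ and $C,C'\in\C$. It is \emph{hereditary} if
$\Ext^n(F,C)=0$ for all $F\in\F$, $C\in\C$, $n\ge1$. Equivalently, $\F$ is
closed under kernels of epimorphisms, or $\C$ is closed under cokernels of
monomorphisms. The \emph{$\F$-resolution dimension} of a module is the
least length of a resolution of it by modules from $\F$.

Let $\Fil_\alpha(\S)$ be the class of unions of continuous chains of length
$\alpha$, starting at $0$, with successive quotients isomorphic to members
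of $\S$. Let $\Fil(\S)$ be the union of these classes. The Eklof lemma says
that $\Fil(\S)^{\perp_1}=\S^{\perp_1}$.

\begin{thm}[{\cite{ET}, \cite[6.11 and 6.13]{GT}}]\label{et}
Let $\S$ be a set of $R$-modules with $R\in\S$. The cotorsion pair
$(\F,\C)$ generated by $\S$ is complete, and $\F=\Fil(\S)^\oplus$. Special
precover sequences can be chosen with $F\in\Fil(\S)$.
\end{thm}

\subsection{Towers and cofiltrations}
An \emph{$\alpha$-tower} is an inverse system of modules
$G=(G_\beta)_{\beta\le\alpha}$ in which the maps $G_{\beta+1}\rarrow
G_\beta$ are surjective and $G_\lambda=\varprojlim_{\beta<\lambda}G_\beta$
for all limit ordinals $\lambda\le\alpha$. We take $G_\lambda$ to be
literally the module of compatible sequences. All transition maps of a
tower are surjective. The kernels of the maps $G_{\beta+1}\rarrow G_\beta$
are its \emph{layers}.

A tower with $G_0=0$ is a \emph{cofiltration} of $G_\alpha$. We denote by
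$\Cof_\alpha(\T)$ the class of modules having an $\alpha$-cofiltration with
layers isomorphic to members of $\T$, and by $\Cof(\T)$ the union of these
classes. Products of members of $\T$ belong to $\Cof(\T)$, and
$\Cof(\Cof(\T))=\Cof(\T)$. The Lukas lemma \cite[6.37]{GT} says that
${}^{\perp_1}\Cof(\T)={}^{\perp_1}\T$.

The next lemma is a version of Salce's argument.

\begin{lem}\label{salce}
Let $\T$ be a class of $A$-modules such that every $A$-module embeds into a
member of $\T$. Suppose that for every $A$-module $M$ there is an
$\alpha$-tower $G$, with $\alpha$ infinite, such that $G_0=M$, the layers
belong to $\T$, and $G_\alpha\in{}^{\perp_1}\T$. Then
$({}^{\perp_1}\T,\,\Cof(\T)^\oplus)$ is a complete cotorsion pair. If one
ordinal $\alpha$ serves for all $M$, then
$\Cof(\T)^\oplus=\Cof_\alpha(\T)^\oplus$.
\end{lem}

\begin{proof}
The modules $\ker(G_\beta\to M)$ form a cofiltration of
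$\ker(G_\alpha\to M)$ with the same layers as $G$. By the Lukas lemma,
$G_\alpha\rarrow M$ is a special precover.

Given a module $N$, choose an exact sequence $0\to N\to T\to M\to0$ with
$T\in\T$, and take a tower $G$ for $M$. The modules $T\times_MG_\beta$ form
a tower which starts at $T$ and has the same layers as $G$. Prefixing $0$
and using $1+\alpha=\alpha$, we see that $D=T\times_MG_\alpha$ belongs to
$\Cof_\alpha(\T)$. The sequence $0\to N\to D\to G_\alpha\to0$ is a special
preenvelope sequence. It splits if $N\in({}^{\perp_1}\T)^{\perp_1}$.
\end{proof}

\subsection{Large cardinals}
Our reference is~\cite{Jech}. A cardinal $\kappa$ is \emph{measurable} if
it is the critical point of an elementary embedding $j\colon V\rarrow\bM$
into a transitive class. Then $\kappa$ is inaccessible, $j$ fixes every
element of $V_\kappa$, and $V_{\kappa+1}\subset\bM$.

For a class $\X$, the cardinal $\kappa$ is \emph{$\X$-strong} if for every
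$\lambda>\kappa$ such an embedding can be chosen with
\begin{equation}\label{strong}
 j(\kappa)>\lambda,\qquad V_\lambda\subset\bM,\qquad
 j(\X\cap V_\kappa)\cap V_\lambda=\X\cap V_\lambda .
\end{equation}
It is \emph{strong} if this holds for $\X=\varnothing$. A strong cardinal
$\kappa$ is $\X$-strong for every set $\X\in V_\kappa$.

The \emph{weak Vop\v enka principle} (WVP) says that
$\mathrm{Ord}^{\mathrm{op}}$ has no full embedding into the category of
graphs. By Wilson's theorem~\cite{Wil}, it is equivalent to the existence
of an $\X$-strong cardinal for every class $\X$. Since a lower bound can be
coded into $\X$, there are then arbitrarily large $\X$-strong cardinals. If
$\delta$ is a Woodin cardinal, then $V_\delta$ is a model of
ZFC${}+{}$WVP.

\section{Countable Cofiltrations}\label{countable-secn}

\subsection{Posing the problem}
Let $R\rarrow A$ be a ring homomorphism and $(\F,\C)$ a cotorsion pair in
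$R\Modl$. Let $\F_A$ be the class of $A$-modules whose underlying
$R$-modules belong to $\F$, and put $\C_A=\F_A^{\perp_1}$. For
$(\F_A,\C_A)$ to be a cotorsion pair it is necessary and sufficient that
${}_RA\in\F$. In that case
\begin{equation}\label{cogen}
 \F_A={}^{\perp_1}\Hom_R(A,\C)
\end{equation}
\cite[Lemmas~2.1 and~2.2]{Pos}. The class $\Hom_R(A,\C)$ is closed under
products. It contains an injective cogenerator of $A\Modl$, namely the one
coinduced from an injective cogenerator of $R\Modl$. So every $A$-module
embeds into a member of this class.

For a hereditary complete pair satisfying ${}_RA\in\F$ and
($\dagger\dagger$), Theorems 2.7, 2.23, and~2.29 of~\cite{Pos} state that
$\C_A=\Cof_\alpha(\Hom_R(A,\C))^\oplus$, where
\begin{itemize}
\item[(I)] $\alpha=k+1$, if all $R$-modules have $\F$-resolution dimension
at most $k$;
\item[(II)] $\alpha=\omega$, if $\F$ is closed under countable products;
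\item[(III)] $\alpha=\omega+k$, if countable products of modules from $\F$
have $\F$-resolution dimension at most $k$.
\end{itemize}
We will see that ($\dagger\dagger$) can be removed from~(II), and cannot be
removed from (I) or~(III).

\subsection{Decreasing filtrations by coinduced modules}
The module $Q(M)$ below is the one constructed in
\cite[Proposition~2.6]{Pos}. There the map $Q(M)\rarrow M$ is factored
through $\Hom_R(A,F)$. We factor it through $F$ itself.

\begin{lem}\label{Q}
Assume that ${}_RA\in\F$. Let $M$ be an $A$-module and
$0\to C\to F\xrightarrow{\pi}M\to0$ an exact sequence of $R$-modules with
$C\in\C$. Then there is an exact sequence of $A$-modules
\[
 0\rarrow\Hom_R(A,C)\rarrow Q(M)\rarrow M\rarrow0
\]
in which the map $Q(M)\rarrow M$ factors $R$-linearly through $F$.
\end{lem}

\begin{proof}
As $\Ext^1_R(A,C)=0$, the map $\Hom_R(A,F)\rarrow\Hom_R(A,M)$ is
surjective, with kernel $\Hom_R(A,C)$. Pull it back along the $A$-linear
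map $M\rarrow\Hom_R(A,M)$, $m\mapsto(a\mapsto am)$. The result is
\[
 Q(M)=\{(m,\varphi)\in M\oplus\Hom_R(A,F)\mid
 \pi\varphi(a)=am\text{ for all }a\in A\}.
\]
The map $(m,\varphi)\mapsto\varphi(1)$ is $R$-linear, and
$\pi\varphi(1)=m$.
\end{proof}

\begin{thm}\label{omega-thm}
Let $(\F,\C)$ be a hereditary complete cotorsion pair in $R\Modl$ such that
$\F$ is closed under countable products. For every ring homomorphism
$R\rarrow A$ with ${}_RA\in\F$, the pair $(\F_A,\C_A)$ is a hereditary
complete cotorsion pair, and
\[
 \C_A=\Cof_\omega(\Hom_R(A,\C))^\oplus .
\]
\end{thm}

\begin{proof}
Given an $A$-module $M$, define an $\omega$-tower by $G_0=M$ and
$G_{n+1}=Q(G_n)$, using special precovers $F_n\rarrow G_n$ in $R\Modl$.
Lemma~\ref{Q} provides an inverse sequence of $R$-modules
\[
 G_0\longleftarrow F_0\longleftarrow G_1\longleftarrow F_1
 \longleftarrow G_2\longleftarrow\dotsb .
\]
Thus $\varprojlim F_n\simeq G_\omega$ and
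$\varprojlim^1F_n\simeq\varprojlim^1G_n=0$. We obtain an exact sequence
\[
 0\rarrow G_\omega\rarrow\textstyle\prod_nF_n\rarrow\prod_nF_n\rarrow0 .
\]
The products belong to $\F$, and $\F$ is closed under kernels of
epimorphisms. Hence $G_\omega\in\F_A$. Now apply \eqref{cogen} and
Lemma~\ref{salce}. The pair is hereditary because $\F_A$ is closed under
kernels of epimorphisms.
\end{proof}

\begin{exs}
(1) Let $R$ be right coherent, so that flat left $R$-modules are closed
under products. Let $A$ be flat as a left $R$-module. Then the modules
right orthogonal to all $R$-flat $A$-modules are the direct summands of
modules $\omega$-cofiltered by modules coinduced from cotorsion
$R$-modules.

(2) Let $R$ be left perfect and right coherent, and let $\F$ be the class
of projective modules. The theorem applies whenever ${}_RA$ is projective.
Projectivity of $\Hom_R(A,R)$, which is assumed in
\cite[Examples~2.26]{Pos}, is not needed.
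\end{exs}

\begin{ex}\label{kronecker}
The ordinal $\omega$ cannot be lowered, even for finite-dimensional
hereditary algebras over a field $\Bbbk$. Let $A$-modules be the
representations $(X_1,X_2,a,b)$ of the Kronecker quiver, where
$a,b\colon X_1\rarrow X_2$. Let $R\subset A$ be the path algebra of the
arrow $a$, and let $\F$ be the class of projective $R$-modules. It consists
of the representations with $a$ injective, so it is closed under products
and contains $A$.

The module coinduced from $(X_1,X_2,a)$ is
$(X_1\oplus X_2,\,X_2,\,(a,0),\,(0,1))$. The module
$N=(\Bbbk[[t]],\Bbbk[[t]],t,1)$ is $\omega$-cofiltered by copies of the
coinduced module $(\Bbbk,\Bbbk,0,1)$, so $N\in\C_A$. A morphism $(f_1,f_2)$
from a coinduced module to $N$ satisfies
\[
 f_1(x_1,x_2)=f_2(x_2),\qquad tf_1(x_1,x_2)=f_2(ax_1).
\]
Taking $x_1=0$ gives $f_2=0$, and then $f_1=0$. Hence there are no nonzero
maps to $N$ from modules finitely cofiltered by coinduced ones, and $N$ is
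not a summand of such a module.
\end{ex}

\subsection{Increasing filtrations by induced modules}
Put $A^+=\Hom_\Z(A,\Q/\Z)$. Let $\C^A$ be the class of $A$-modules whose
underlying $R$-modules belong to $\C$. The following is
\cite[Theorem~3.22]{Pos} without the hypothesis that $A\ot_R{-}$
preserves~$\C$.

\begin{thm}
Let $(\F,\C)$ be a hereditary complete cotorsion pair in $R\Modl$ such that
$\C$ is closed under countable direct sums and ${}_RA^+\in\C$. Then
$(\Fil_\omega(A\ot_R\F)^\oplus,\,\C^A)$ is a hereditary complete cotorsion
pair in $A\Modl$.
\end{thm}

\begin{proof}
By \cite[Lemmas~3.1 and~3.2]{Pos}, we have $\Tor_1^R(A,F)=0$ for $F\in\F$,
and $\C^A=(A\ot_R\F)^{\perp_1}$. For an $A$-module $N$, choose a special
preenvelope sequence $0\to N\to C\to F\to0$ over $R$. Let $W(N)$ be the
pushout of $A\ot_RN\rarrow A\ot_RC$ along $A\ot_RN\rarrow N$. Then
$N\rarrow W(N)$ is injective with cokernel $A\ot_RF$, and it factors
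$R$-linearly through $C$ by means of $c\mapsto1\ot c$.

So $N_\omega=\bigcup_nW^n(N)$ is, over $R$, the direct limit of a sequence
of modules $C_n\in\C$. The exact sequence
$0\to\bigoplus_nC_n\to\bigoplus_nC_n\to N_\omega\to0$ shows that
$N_\omega\in\C^A$. Also $N_\omega/N\in\Fil_\omega(A\ot_R\F)$. By the Eklof
lemma, $N\rarrow N_\omega$ is a special preenvelope.

Any $A$-module $M$ fits into an exact sequence
$0\to N\to A\ot_RP\to M\to0$ with $P$ free. Its pushout along
$N\rarrow N_\omega$ is a special precover sequence with the middle term in
$\Fil_\omega(A\ot_R\F)$. This sequence splits if $M\in{}^{\perp_1}\C^A$.
Finally, $\C^A$ is closed under cokernels of monomorphisms.
\end{proof}

\section{Long Cofiltrations}\label{long-secn}

\subsection{Towers of measurable length}
The small object argument relies on the fact that a map from a small module
into a long union lands in one of its terms. The next lemma replaces that
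fact in the dual situation.

\begin{lem}\label{section}
Let $j\colon V\rarrow\bM$ be an elementary embedding with critical point
$\kappa$. Let $A\in V_\kappa$ be a ring and $G$ a $\kappa$-tower of
$A$-modules with $G_\beta\in V_\kappa$ for all $\beta<\kappa$. Put
$G'=j(G)$. Then $G'_\kappa=G_\kappa$, and for every
$\kappa\le\lambda\le j(\kappa)$ the transition map
$G'_\lambda\rarrow G'_\kappa$ has an $A$-linear section in $V$.
\end{lem}

\begin{proof}
In $\bM$, the system $G'$ is a $j(\kappa)$-tower of $A$-modules. It agrees
with $G$ below $\kappa$, because $j$ fixes the elements of $V_\kappa$. So
$G'_\kappa$ consists of the compatible sequences
$x=(x_\beta)_{\beta<\kappa}\in G_\kappa$ that belong to $\bM$. All of them
do, as $V_{\kappa+1}\subset\bM$.

By elementarity, $x\mapsto j(x)$ is an additive map
$G_\kappa\rarrow G'_{j(\kappa)}$. It is $A$-linear because $j(a)=a$ for
$a\in A$. For $\beta<\kappa$ we have $j(x)_\beta=j(x_\beta)=x_\beta$. Hence
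the image of $j(x)$ in $G'_\kappa$ is $x$. Composing $x\mapsto j(x)$ with
$G'_{j(\kappa)}\rarrow G'_\lambda$ gives the section.
\end{proof}

\subsection{Dual Eklof--Trlifaj theorem}

\begin{prop}\label{strong-prop}
Let $\T$ be a class of $A$-modules, $M$ an $A$-module, and $\kappa$ a
$\T$-strong cardinal with $A,M\in V_\kappa$. There is a $\kappa$-tower $G$
such that $G_0=M$, the layers are products of members of $\T$, and
$G_\kappa\in{}^{\perp_1}\T$.
\end{prop}

\begin{proof}
Suppose that $G_\beta\in V_\kappa$ has been defined. For every
$T\in\T\cap V_\beta$ and every element of $\Ext^1_A(G_\beta,T)$, choose an
extension representing it. Let $G_{\beta+1}$ be the fibered product of all
these extensions over $G_\beta$. It surjects onto $G_\beta$, and the kernel
is a product of members of $\T$. Since $\kappa$ is inaccessible, we can
take $G_{\beta+1}\in V_\kappa$, and the limit terms below $\kappa$ also lie
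in $V_\kappa$. The resulting tower has the following property.
\begin{itemize}
\item[(L)] If $\beta<\kappa$, $T\in(\T\cap V_\kappa)\cap V_\beta$, and
$0\to T\to E\to G_\beta\to0$ is exact, then $G_{\beta+1}\rarrow G_\beta$
lifts to $E$.
\end{itemize}

Consider an exact sequence $0\to T\to E\to G_\kappa\to0$ with an arbitrary
$T\in\T$. Choose $\lambda>\kappa$ so that this sequence, with its modules
and maps, belongs to $V_\lambda$. Choose $j\colon V\rarrow\bM$ with
critical point $\kappa$ satisfying \eqref{strong} for $\X=\T$, and put
$G'=j(G)$. Then our sequence belongs to $\bM$, we have
$G_\kappa=G'_\kappa$, and $T\in j(\T\cap V_\kappa)\cap V_\lambda$.

Working in $\bM$, pull the sequence back along
$G'_\lambda\rarrow G'_\kappa$. By elementarity, $G'$ satisfies (L) in $\bM$
with $j(\kappa)$ and $j(\T\cap V_\kappa)$ in place of $\kappa$ and
$\T\cap V_\kappa$. Applying this at $\beta=\lambda$, we get a homomorphism
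$h\colon G'_{\lambda+1}\rarrow E$ lifting the transition map
$G'_{\lambda+1}\rarrow G_\kappa$. That transition map has a section $s$ by
Lemma~\ref{section}. Then $hs$ is a section of $E\rarrow G_\kappa$. Thus
$\Ext^1_A(G_\kappa,T)=0$.
\end{proof}

\begin{thm}\label{dual-et}
Let $A$ be a ring and $\T$ a class of $A$-modules containing an injective
cogenerator. Assume either WVP, or that $\T$ is a set and there is a proper
class of strong cardinals. Then $({}^{\perp_1}\T,\,\Cof(\T)^\oplus)$ is a
complete cotorsion pair.
\end{thm}

\begin{proof}
Under either assumption there are arbitrarily large $\T$-strong cardinals.
By Proposition~\ref{strong-prop}, Lemma~\ref{salce} applies to the class
$\mathcal P$ of all products of members of $\T$. We have
${}^{\perp_1}\mathcal P={}^{\perp_1}\T$ and $\Cof(\mathcal P)=\Cof(\T)$.
\end{proof}

\begin{cor}
Under WVP, every cotorsion pair of modules over any ring is complete. If
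there is a proper class of strong cardinals, then every cotorsion pair
cogenerated by a set is complete.
\end{cor}

\begin{proof}
Take for $\T$ the right class of the pair, or the cogenerating set together
with an injective cogenerator.
\end{proof}

For comparison, Cox~\cite[Section~1]{Cox} obtained the second conclusion
from a proper class of supercompact cardinals, for pairs whose left class
is closed under direct limits.

\subsection{The general result on coinduced modules}

\begin{thm}\label{general-thm}
Assume WVP. Let $R\rarrow A$ be any ring homomorphism and $(\F,\C)$ any
cotorsion pair in $R\Modl$ with ${}_RA\in\F$. Then $(\F_A,\C_A)$ is a
complete cotorsion pair, and $\C_A=\Cof(\Hom_R(A,\C))^\oplus$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{dual-et} to $\T=\Hom_R(A,\C)$ and use \eqref{cogen}.
\end{proof}

For pairs generated by a set, much smaller cardinals suffice.

\begin{thm}\label{measurable-thm}
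Let $(\F,\C)$ be a cotorsion pair in $R\Modl$ generated by a set $\S$, and
let $R\rarrow A$ be a ring homomorphism with ${}_RA\in\F$.

\textup{(a)} If there is a proper class of measurable cardinals, then
$\C_A=\Cof(\Hom_R(A,\C))^\oplus$.

\textup{(b)} Suppose that $(\F,\C)$ is hereditary and all $R$-modules have
$\F$-resolution dimension at most $k<\infty$. If $\kappa$ is measurable and
$R,\S\in V_\kappa$, then $\C_A=\Cof_\kappa(\Hom_R(A,\C))^\oplus$, whatever
the cardinality of $A$.
\end{thm}

\begin{proof}
We may assume that $R\in\S$. Given an $A$-module $M$ and a measurable
cardinal $\kappa$, define a $\kappa$-tower by $G_0=M$ and
$G_{\beta+1}=Q(G_\beta)$. Here we use special precovers
$F_\beta\rarrow G_\beta$ over $R$ with $F_\beta\in\Fil(\S)$, as in
Theorem~\ref{et}. By \eqref{cogen} and Lemma~\ref{salce}, it is enough to
arrange that $G_\kappa\in\F$ over $R$.

(a) Choose $\kappa$ with $R,A,\S,M\in V_\kappa$. As $V_\kappa$ is a model
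of ZFC which computes $\Ext^1$ correctly, Theorem~\ref{et} lets us choose
all $F_\beta$ and $G_\beta$, $\beta<\kappa$, in $V_\kappa$. Let
$j\colon V\rarrow\bM$ have critical point $\kappa$, and put $G'=j(G)$. We
have $j(\S)=\S$. By Lemma~\ref{Q} and elementarity,
$G'_{\kappa+1}\rarrow G'_\kappa$ factors $R$-linearly through a module $F'$
which is $\S$-filtered in $\bM$. The same filtration shows that
$F'\in\Fil(\S)$ in $V$. By Lemma~\ref{section}, $G_\kappa$ is a direct
summand of $F'$ over $R$.

(b) Insert $F_\beta$ between $G_{\beta+1}$ and $G_\beta$. This gives a
well-ordered inverse system of $R$-modules in which both $(F_\beta)$ and
$(G_\beta)$ are cofinal. We use three standard facts about derived limits
over directed sets \cite[Sections~1 and~4]{CJ}, \cite{Mit}: they are
unchanged on passing to a cofinal subset, they vanish in positive degrees
on flasque systems, and they are computed by the Roos complex. The system
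$(G_\beta)_{\beta<\kappa}$ is flasque, that is, its limit surjects onto the
limit over every initial segment. Hence for every unbounded
$Y\subset\kappa$ the Roos complex
\[
 E^n(Y)=\prod_{\beta_0<\dots<\beta_n\text{ in }Y}F_{\beta_0},\qquad n\ge0,
\]
has $H^0=G_\kappa$ and no other cohomology.

Let $\U$ be a normal measure on $\kappa$. Let $E^\bullet$ be the direct
limit of the complexes $E^\bullet(Y)$, $Y\in\U$, under the restriction
maps. Then
\[
 0\rarrow G_\kappa\rarrow E^0\rarrow E^1\rarrow\dotsb
\]
is exact. By Rowbottom's theorem \cite[Theorem~10.22]{Jech}, the sets
$[Y]^{n+1}$, $Y\in\U$, generate a $\kappa$-complete ultrafilter on
$[\kappa]^{n+1}$. So $E^n$ is an ultraproduct of $\S$-filtered modules with
respect to a $\kappa$-complete ultrafilter. The associated embedding of $V$
into the transitive collapse of the ultrapower fixes $V_\kappa$ pointwise.
By \L o\'s's theorem, $E^n$ is isomorphic to a module which is
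$\S$-filtered in that model, and hence in $V$. Thus $E^n\in\F$.

Put $Z=\ker(E^k\to E^{k+1})$. For $C\in\C$, dimension shifting gives
$\Ext^1_R(G_\kappa,C)\simeq\Ext^{k+1}_R(Z,C)$. The latter group vanishes
because $Z$ has $\F$-resolution dimension at most $k$.
\end{proof}

\begin{ex}
The proofs apply without change to graded modules. Take a CDG-ring
$(R,d,h)$, the graded ring $A=R[\delta]$, and the class $\F$ of projective
graded $R$-modules. Then $\C_A$ consists of the CDG-modules that are
contraacyclic in the sense of Becker \cite[Theorem~4.1]{Pos}. If there is a
proper class of measurable cardinals, these are exactly the direct summands
of CDG-modules cofiltered by the contractible CDG-modules $\Hom_R(A,S)$. In
\cite[Proposition~4.5]{Pos}, such a description requires a bound on the
projective dimension of countable products of projective modules.
\end{ex}

\section{A Counterexample}\label{negative-secn}

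\subsection{Ladder systems}
For a regular uncountable cardinal $\kappa$, let $(\mathrm E_\kappa)$ be
the statement that there is a set $E\subset\kappa$ of limit ordinals of
cofinality $\omega$ such that
\begin{itemize}
\item[(i)] $E\cap\gamma$ is nonstationary in $\gamma$ for every
$\gamma<\kappa$ of uncountable cofinality;
\item[(ii)] there are functions $g_\delta\colon\delta\rarrow\kappa$,
$\delta\in E$, such that every function $g\colon\kappa\rarrow\kappa$
extends some $g_\delta$.
\end{itemize}
Condition (ii) follows from $\diamondsuit_\kappa(E)$. By the results of
Jensen, $V=L$ implies $(\mathrm E_\kappa)$ for every regular uncountable
$\kappa$ that is not weakly compact \cite{RJ}, \cite[Chapter~VI]{EM}.

Fix such a set $E$. For each $\delta\in E$ fix a \emph{ladder}, that is, a
strictly increasing cofinal map $\eta_\delta\colon\omega\rarrow\delta$. The
following lemma is well known.

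\begin{lem}\label{tails}
For every $\beta<\kappa$ there are integers $m_\delta$, for $\delta\in E$
with $\delta\le\beta$, such that the tails
$\{\eta_\delta(n)\mid n\ge m_\delta\}$ are pairwise disjoint.
\end{lem}

\begin{proof}
We show by induction on $\beta$ that, for every $\gamma<\beta$, the ladders
with $\gamma<\delta\le\beta$ have pairwise disjoint tails in the open
interval $(\gamma,\beta)$. The successor step is trivial. For a limit
$\beta$, use (i) to choose a strictly increasing continuous sequence
$\gamma=\gamma_0<\gamma_1<\dotsb$, cofinal in $\beta$, none of whose limit
terms is in $E$. If $\beta\in E$, let $\gamma_1,\gamma_2,\dotsc$ be a tail
of $\eta_\beta$. Every $\delta\in E\cap(\gamma,\beta)$ lies in some
interval $(\gamma_i,\gamma_{i+1}]$. Apply the induction hypothesis to each
of these intervals. The resulting tails avoid all the $\gamma_i$.
\end{proof}

For a tower $G$ with top term $D$, we write $D^\beta=\ker(D\to G_\beta)$.

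\begin{lem}\label{solvable}
Let $G$ be a $\kappa$-tower of abelian groups and $D=G_\kappa$. For any
integers $p_{\delta,n}$ and elements $e_{\delta,n}\in D^{\eta_\delta(n)}$,
the system
\begin{equation}\label{system}
 y_{\delta,n}=x_{\eta_\delta(n)}+e_{\delta,n}+p_{\delta,n}y_{\delta,n+1}
 \qquad(\delta\in E,\ n<\omega)
\end{equation}
in the unknowns $x_\alpha$, $\alpha<\kappa$, and $y_{\delta,n}$ has a
solution in $D$.
\end{lem}

\begin{proof}
Project the system to $G_\beta$. Call a solution there \emph{normalized} if
$x_\alpha=0$ for $\alpha\ge\beta$ and $y_{\delta,n}=0$ whenever
$\eta_\delta(n)\ge\beta$. We construct compatible normalized solutions for
all $\beta\le\kappa$. For $\beta=0$ take the zero solution. At limit
ordinals take the limit, which is again normalized.

Suppose a normalized solution in $G_\beta$ is given. For $\delta\le\beta$
choose $m_\delta$ by Lemma~\ref{tails}. For $\delta>\beta$ let $m_\delta$
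be the least $n$ with $\eta_\delta(n)>\beta$. Assign values in
$G_{\beta+1}$ in three steps.

(1) For $n\ge m_\delta$, lift $y_{\delta,n}$ arbitrarily if
$\delta\le\beta$, and put $y_{\delta,n}=0$ if $\delta>\beta$.

(2) If $\alpha=\eta_\delta(n)$ with $\delta\le\beta$ and $n\ge m_\delta$,
then the pair $(\delta,n)$ is unique. Define $x_\alpha$ by the
corresponding equation. Lift the other $x_\alpha$ with $\alpha\le\beta$
arbitrarily, and put $x_\alpha=0$ for $\alpha>\beta$. Now all the equations
with $n\ge m_\delta$ hold. Indeed, for $\delta>\beta$ all their terms
vanish in $G_{\beta+1}$.

(3) Define $y_{\delta,n}$ for $n<m_\delta$ from \eqref{system}, by
descending induction on $n$.

A value defined by an equation lifts the old value, because the old values
satisfy the same equation. The new solution is normalized by steps (1)
and~(2).
\end{proof}

\subsection{Maps from towers to free abelian groups}

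\begin{lem}\label{unsolvable}
Let $N$ be a free abelian group, and let $a_n,b_n\in N$ with $b_n\ne0$ for
all $n<\omega$. There are integers $p_n\ge1$ and $c_n\in\{0,1\}$ such that
the system $y_n=a_n+c_nb_n+p_ny_{n+1}$, $n<\omega$, has no solution in $N$.
\end{lem}

\begin{proof}
Projecting onto a countable summand containing all the $a_n$ and $b_n$, we
may assume that $N$ is countable. Choose $p_n$ with $b_n\notin p_nN$. Let
$(y_n)$ and $(y'_n)$ be solutions for two sequences $(c_n)$ and $(c'_n)$.
If $y_n=y'_n$, then $(c_n-c'_n)b_n=p_n(y'_{n+1}-y_{n+1})$. This forces
$c_n=c'_n$ and $y_{n+1}=y'_{n+1}$. So $y_0$ determines $(c_n)$, and only
countably many sequences $(c_n)$ give a solvable system.
\end{proof}

For countable cofinality, the next proposition is a form of the classical
slenderness of free abelian groups; see \cite[Chapter~III]{EM}.

\begin{prop}\label{continuity}
Let $\alpha$ be a limit ordinal and $\kappa=\cf\alpha$. Assume that either
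$\kappa=\omega$ or $(\mathrm E_\kappa)$ holds. Let $G$ be an $\alpha$-tower
of abelian groups, $D=G_\alpha$, and $N$ a free abelian group. Then every
homomorphism $f\colon D\rarrow N$ vanishes on $D^\beta$ for some
$\beta<\alpha$.
\end{prop}

\begin{proof}
Restricting the tower to a closed cofinal subset, we may assume that
$\alpha=\kappa$. Suppose that for each $\beta<\kappa$ there is
$d_\beta\in D^\beta$ with $f(d_\beta)\ne0$.

If $\kappa=\omega$, take $p_n$ and $c_n$ from Lemma~\ref{unsolvable} for
$a_n=0$ and $b_n=f(d_n)$. The series
$y_n=\sum_{m\ge n}p_n\dotsm p_{m-1}c_md_m$ is finite in every $G_l$, so it
defines an element of $D$. We have $y_n=c_nd_n+p_ny_{n+1}$. Applying $f$
gives a contradiction.

Let $\kappa>\omega$. Composing $f$ with a projection onto a summand
containing all the $f(d_\beta)$, we may assume that $|N|\le\kappa$. By
(ii), there are functions $g_\delta\colon\delta\rarrow N$, $\delta\in E$,
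such that every function $\kappa\rarrow N$ extends one of them. For each
$\delta\in E$, take $p_{\delta,n}$ and $c_{\delta,n}$ from
Lemma~\ref{unsolvable} for
\[
 a_n=g_\delta(\eta_\delta(n)),\qquad b_n=f(d_{\eta_\delta(n)}).
\]
By Lemma~\ref{solvable}, the system \eqref{system} with
$e_{\delta,n}=c_{\delta,n}d_{\eta_\delta(n)}$ has a solution in $D$. The
function $\beta\mapsto f(x_\beta)$ extends $g_\delta$ for some
$\delta\in E$. For this $\delta$, the elements $f(y_{\delta,n})$ solve the
system that was chosen to be unsolvable.
\end{proof}

\subsection{The polynomial ring}
Let $R=\Z$ and $A=\Z[x]$. Let $\F$ be the class of free abelian groups and
$\C$ the class of all abelian groups. This pair is hereditary, complete,
and generated by $\{\Z\}$. All groups have $\F$-resolution dimension at
most~$1$, and $A\in\F$.

\begin{thm}\label{negative-thm}
In this setting there is a module $N\in\C_A$ with the following properties.

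\textup{(a)} $N\notin\Cof_\alpha(\Hom_\Z(A,\C))^\oplus$ for every countable
ordinal $\alpha$.

\textup{(b)} If $(\mathrm E_\kappa)$ holds for all regular uncountable
$\kappa$, then $N\notin\Cof(\Hom_\Z(A,\C))^\oplus$.
\end{thm}

\begin{proof}
Since $(\F,\C)$ is generated by a set, the pair $(\F_A,\C_A)$ is complete
\cite[Proposition~2.3]{Pos}. Choose an exact sequence
$0\to A\to N\to F\to0$ with $N\in\C_A$ and $F\in\F_A$. Then $N$ is nonzero
and free as an abelian group.

First we show that every $A$-linear map $f\colon\Hom_\Z(A,X)\rarrow N$ is
zero. The module $\Hom_\Z(A,X)$ is the group of sequences $X^\omega$, with
$x$ acting by the left shift. By the countable case of
Proposition~\ref{continuity}, for some $n$ the map $f$ vanishes on the
sequences whose first $n$ terms are zero. The operator $x^n$ maps this
subgroup onto $X^\omega$. Hence $f=0$.

Now let $G$ be an $\alpha$-cofiltration of $D$ by coinduced modules, where
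$\alpha$ is countable in (a) and arbitrary in~(b). Suppose that
$f\colon D\rarrow N$ is a nonzero $A$-linear map. Let $\gamma\le\alpha$ be
least with $f(D^\gamma)=0$; then $\gamma>0$. If $\gamma=\beta+1$, then $f$
induces a nonzero map from the coinduced module $D^\beta/D^{\beta+1}$ to
$N$, which is impossible. If $\gamma$ is a limit ordinal, then $f$ factors
through $G_\gamma$, and Proposition~\ref{continuity} contradicts the
minimality of $\gamma$. So $\Hom_A(D,N)=0$, and $N$ is not a direct summand
of $D$.
\end{proof}

By part (a), the statements (I) and (III) become false if
($\dagger\dagger$) is omitted. They remain false if their ordinals are
replaced by any countable ordinal.

\begin{cor}
For $\Z\rarrow\Z[x]$ and the class $\F$ of free abelian groups, the
equality \eqref{main} is true if there is a measurable cardinal. It is
false if $V=L$ and there are no weakly compact cardinals.

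The assertion that \eqref{main} holds for all ring homomorphisms and all
cotorsion pairs with ${}_RA\in\F$ is not provable in ZFC, if ZFC is
consistent. It is not refutable in ZFC, if the existence of a Woodin
cardinal is consistent.
\end{cor}

\begin{proof}
The first two statements follow from Theorems~\ref{measurable-thm}(b)
and~\ref{negative-thm}(b). A model of $V=L$ without weakly compact
cardinals is obtained by cutting $L$ at its first inaccessible cardinal, if
it has one. The last statement follows from Theorem~\ref{general-thm}.
\end{proof}

\begin{rem}
Under $V=L$ all Whitehead groups are free \cite[Chapter~XII]{EM}. By
\cite[Lemma~2.2]{Pos}, the pair $(\F_A,\C_A)$ above is then cogenerated by
$\Hom_\Z(A,\Z)$ and $\Hom_\Z(A,\Q/\Z)$. So the cofiltration statement of
Theorem~\ref{dual-et} can fail even for a complete pair cogenerated by a
set. Compare \cite[Remark~2.5]{CR}, where the corresponding statement for
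weak factorization systems is made without proof.
\end{rem}

\begin{rem}
Two questions remain open here. We do not know whether ($\dagger\dagger$)
alone, with no assumption on products, implies \eqref{main} in ZFC for
hereditary complete pairs. Nor do we know whether large cardinals are
necessary for the consistency of the unrestricted statement.
\end{rem}

\end{document}
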